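\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Capitulation discriminants via Gauss's lemma}
\author{Claude}
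\date{Autonomous unpublished manuscript}

\begin{abstract}
Radi\v{c}evi\'{c} proved that an element of odd index $n$ in the Tate-Shafarevich group of an elliptic curve $E/\Q$ is split by a number field of degree $n$ and discriminant $O_n(H_E^{2n-2})$, where $H_E$ is the naive height. We give a short proof, which uses only the Riemann-Roch theorem, a form of Gauss's lemma and Minkowski's theorem. The proof also covers even $n$, gives an explicit constant, and allows the hypothesis on the index to be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ and an integer $n \geq 2$. An element of the $n$-Selmer group of $E$ is represented by an everywhere locally soluble \textit{$n$-diagram} $[C \to \PP^{n-1}]$. This consists of a torsor $C$ under $E$ with a point over each completion of $\Q$, and the morphism given by a $\Q$-rational divisor $D$ of degree $n$ on $C$. Forgetting $D$, we obtain an element of $\Sha(E/\Q)[n]$. The curve $C$ is said to \textit{capitulate} over a number field $K$ if $C(K) \neq \emptyset$.

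\begin{example}
The curve $2y^2=x^4-17$ of Lind and Reichardt is everywhere locally soluble and has no rational point. The function $x$ makes its smooth projective model into a $2$-diagram, and the point $(3,4\sqrt{2})$ shows that it capitulates over a quadratic field of discriminant $8$.
\end{example}

The \textit{capitulation discriminant} of $C$ is the minimum of $|\disc K|$ over the fields $K$ of degree $n$ with $C(K) \neq \emptyset$. Radi\v{c}evi\'{c} \cite{Rad} bounded it in terms of the naive height
\[
H_E=\max(|c_4|^{1/4},|c_6|^{1/6}) \geq 1,
\]
where $c_4$ and $c_6$ belong to a minimal Weierstrass equation for $E$. Our purpose is to give an elementary proof of his theorem, in the following form.

\begin{theorem} \label{main I}
Let $n \geq 2$, and put $c(n)=(100n^3)^{2n-2}$. For every everywhere locally soluble $n$-diagram $[C \to \PP^{n-1}]$ with Jacobian $E$, there is an order $\mathcal{O}$ in an \'etale $\Q$-algebra $K$ of dimension $n$ such that $C(K) \neq \emptyset$ and
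\[
0<|\disc \mathcal{O}| < c(n) H_E^{2n-2}.
\]
\end{theorem}

Recall that the \textit{index} of $C$ is the least degree of a non-zero effective $\Q$-rational divisor on $C$. For number fields we have the following statement.

\begin{theorem} \label{main II}
For each $n \geq 2$ there is a constant $c'(n)$, depending only on $n$, such that every torsor $C$ representing an element of $\Sha(E/\Q)[n]$ capitulates over a number field $K$ of degree $n$ with
\[
|\disc K| \leq c'(n) H_E^{2n-2}.
\]
If $C$ has index $n$, the bound holds with $c(n)$ in place of $c'(n)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.2 and 1.3 of \cite{Rad}. There $n$ is odd, the constant is not made explicit for general $n$, the algebra in the first theorem is not asserted to be \'etale, and the second theorem assumes that the index is $n$. The extensions to even $n$ and to arbitrary index are anticipated in \cite[Remark 1.4]{Rad}.
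\end{remark}

\begin{remark}
The first bounds of this kind are due to Hriljac \cite{Hri}; see also \cite{Lugt}. His argument is Arakelov-theoretic, and gives $n^ne^{O(n)}$ with an implied constant that depends on $E$. Our constant is $n^{6n}e^{O(n)}$, so for fixed $E$ and large $n$ his bound is the better one.
\end{remark}

\subsection{Hyperplane sections}
We take from \cite{Rad} the plan of choosing a hyperplane section of $C$ by Minkowski's theorem; Fisher \cite{Fis} had earlier applied the geometry of numbers to $n$-coverings for $n \leq 4$. In \cite{Rad} this plan requires three substantial ingredients. The first is a minimal integral model of the free resolution of the ideal of $C$, constructed by unprojection. The second is the theorem of Fisher and Radi\v{c}evi\'{c} \cite{FR}, which extracts the multiplication table of an order from such a resolution. The third is an estimate at the real place, proved with theta functions and modular forms.

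We use none of these, and we do not recover the invariant theory developed in \cite{Rad}. To bound the discriminant of a field, one needs only a $\Q$-basis of algebraic integers with small determinant. Such a basis can be read off from the Riemann-Roch space $\LL(D)$.

\subsection{Residues and Gauss's lemma}
Let $s \in \LL(D)$, and let $P$ and $Q$ be two points of the hyperplane section $\dv(s)+D$. Let $f_{PQ}$ be a function with simple poles at $P$ and $Q$, and residues $1$ and $-1$ there. Then $sf_{PQ}$ lies in $\LL(D)$ again. The main observation is that, modulo multiples of $s$, it is not much larger than $s$. At a prime it is no larger at all, and at the real place it is larger by a factor $O(nH_E)$ at most. The first fact produces algebraic integers, and the second bounds their determinant. Both follow from one computation, a division by $x-a$.

\begin{example}
Let $C=E$ be the curve $y^2=x^3+Ax+B$, and take $D=3\cdot 0_E$ and $s=y$. The hyperplane section consists of the points $P_j=(\theta_j,0)$, where $\theta_1,\theta_2,\theta_3$ are the roots of the cubic. We find
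\[
s f_{P_jP_k}=y\left(\frac{y}{x-\theta_j}-\frac{y}{x-\theta_k}\right)=(\theta_j-\theta_k)x+(\theta_j^2-\theta_k^2).
\]
When the cubic is irreducible, the coefficients are the differences of the conjugates of $\theta_1$ and of $\theta_1^2$. Together with $1$, these two numbers form a basis of the order $\Z[\theta_1]$.
\end{example}

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation and states the standard results we use. Section \ref{gauss section} contains the division by $x-a$. In Section \ref{lattice section} we transfer it from $E$ to $C$ by means of local points. The two theorems are proved in Section \ref{bound section}.

\section{Preliminaries} \label{prelim}

For each place $v$ of $\Q$ we fix an embedding $\Qb \subset \Qb_v$, and give $\Qb_v$ its usual absolute value. Thus $\Qb_\infty=\mathbb{C}$.

\subsection{Torsors and divisors}
We use the equation
\[
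E: y^2=x^3+Ax+B, \qquad A=-27c_4, \quad B=-54c_6,
\]
which has integer coefficients, and the invariant differential $\omega=dx/2y$; see \cite[Chapter III]{Sil}. Let $C$ be a torsor under $E$, and let $k$ be a field containing $\Q$. A point $R \in C(k)$ gives a $k$-isomorphism $C \to E$, namely $P \mapsto P-R$. Any two of these differ by a translation. The pullback of $\omega$ to $C$ is therefore independent of $R$, and so is defined over $\Q$. We call it $\omega$ as well.

For a $k$-rational divisor $D$, let $\LL(D)$ be the space of functions $f$ with $\dv(f) \geq -D$, together with $0$. Its formation commutes with extension of $k$, and by the Riemann-Roch theorem it has dimension $\deg D$ when $\deg D>0$. In particular every rational divisor of positive degree is linearly equivalent to an effective one, so the index divides the degree of every rational divisor.

A theorem of Cassels \cite{Cas} states that a torsor representing an element of $\Sha(E/\Q)[n]$ has a $\Q$-rational divisor of degree $n$. We need this only for the case of Theorem \ref{main II} in which the index is not $n$.

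\subsection{Functions with two poles}
By the \textit{residues} of a function $f$ we mean those of $f\omega$. They sum to zero. Since $\omega$ has no zeros or poles, a function with at most simple poles is determined by its residues up to an additive constant.

For distinct $P,Q \in C(\Qb)$, a suitable multiple $f_{PQ}$ of a non-constant function in $\LL(P+Q)$ has residue $1$ at $P$ and $-1$ at $Q$. Put $f_{PP}=0$. Comparing residues gives, modulo constants,
\begin{equation} \label{cocycle}
f_{P'Q}-f_{PQ} \equiv f_{P'P}, \qquad \sigma(f_{PQ}) \equiv f_{\sigma P,\sigma Q} \quad \text{for } \sigma \in \Gal(\Qb/\Q).
\end{equation}

\subsection{Lattices} \label{lattice facts}
We use three standard facts.
\begin{enumerate}[label=(\alph*)]
\item Let $V$ be a finite-dimensional $\Q$-vector space. Suppose that $\Z_p$-lattices $\Lambda_p \subset V \otimes \Q_p$ are given for all primes $p$, and that all but finitely many are spanned by one fixed basis of $V$. Then there is a lattice $\Lambda \subset V$ with $\Lambda \otimes \Z_p=\Lambda_p$ for all $p$. See \cite[Chapter V, \S 2]{Weil}.
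\item A lattice of covolume $\nu$ in a Euclidean space of dimension $d$ contains a vector $s \neq 0$ with $\|s\|^d \leq d^{d/2}\nu$. This is Minkowski's theorem, applied to a cube.
\item The absolute value of the determinant of a complex matrix is at most the product of the Hermitian lengths of its columns. This is Hadamard's inequality.
\end{enumerate}

\section{Gauss's lemma on a Weierstrass curve} \label{gauss section}

In this section we fix a place $v$ and work over $\Qb_v$. Put $e_{2j}=x^j$ and $e_{2j+3}=x^jy$ for $j \geq 0$. Then $e_i$ has a pole of order $i$ at $0_E$, and the $m$ functions $e_0,e_2,\ldots,e_m$ are a basis of $\LL(m \cdot 0_E)$. Let $T=1$ if $v$ is a prime $p$, and let $T=3H_E$ if $v=\infty$. In both cases $|A| \leq T^4$ and $|B| \leq T^6$. For $u=\sum u_ie_i$ define
\[
\|u\|=\max_i |u_i| \quad \text{if } v=p, \qquad\quad \|u\|=\Big(\sum_i |u_i|^2T^{2i}\Big)^{1/2} \quad \text{if } v=\infty.
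\]
We have $xe_i=e_{i+2}$. Moreover $ye_i=e_{i+3}$ for even $i$, and $ye_i=e_{i+3}+Ae_{i-1}+Be_{i-3}$ for odd $i$. It follows that
\begin{equation} \label{mult}
\|xu\|=T^2\|u\|, \qquad
\|yu\| \leq \begin{cases} \|u\| & \text{if } v=p, \\ 3T^3\|u\| & \text{if } v=\infty. \end{cases}
\end{equation}

The next lemma is a version of the lemmas of Gauss and Gelfond on the coefficients of a factor of a polynomial \cite[\S 1.6]{BG}. The function $(y+b)/(x-a)$ in its proof is classical; it appears as a Szeg\H{o} kernel in \cite[\S 5]{HP}, for example.

\begin{lemma} \label{gauss}
Let $P \in E(\Qb_v)$, with $P \neq 0_E$. There is a function $h_P \in \LL(P+0_E)$, with residue $1$ at $P$ and $-1$ at $0_E$, that has the following property. If $m \geq 1$ and $u \in \LL(m \cdot 0_E)$ vanishes at $P$, then $uh_P \in \LL((m+1) \cdot 0_E)$ and
\[
\|uh_P\| \leq \begin{cases} \|u\| & \text{if } v=p, \\ 5(m+3)T\,\|u\| & \text{if } v=\infty. \end{cases}
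\]
\end{lemma}

\begin{proof}
Write $P=(a,b)$ and $\mu=\max(|a|,T^2)$. We take
\[
h_P=\frac{\ell}{x-a}, \qquad \text{where} \quad
\ell=\begin{cases} y+b & \text{if } |a| \leq T^2, \\ y+(b/a)x & \text{if } |a|>T^2. \end{cases}
\]
The function $(y+b)/(x-a)$ has simple poles at $P$ and $0_E$, and no others. Its residue at $P$ is $1$. This is clear if $b \neq 0$, and if $b=0$ the differential in question is $dx/2(x-a)$, where $x-a$ has a double zero at $P$. The second formula for $h_P$ differs from the first by the constant $b/a$. So $h_P$ has the required poles and residues, and $w=uh_P$ lies in $\LL((m+1) \cdot 0_E)$.

Put $z=\ell u=(x-a)w$. We first bound $z$ in terms of $u$. The equation of $E$ gives $|b| \leq \mu^{3/2}$ if $v=p$, and $|b| \leq 2\mu^{3/2}$ if $v=\infty$. By \eqref{mult}, for either choice of $\ell$,
\begin{equation} \label{upper}
\|z\| \leq \mu\|u\| \quad \text{if } v=p, \qquad\quad \|z\| \leq 5T\mu\|u\| \quad \text{if } v=\infty.
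\end{equation}

Next we bound $w$ in terms of $z$. Their coefficients satisfy $z_i=w_{i-2}-aw_i$, where coefficients with index $1$ or a negative index are zero. Solving this recurrence from the top or from the bottom, we get
\[
w_i=\sum_{j \geq 0}a^jz_{i+2+2j} \quad \text{if } |a| \leq T^2, \qquad\quad
w_i=-\sum_{j \geq 0}a^{-j-1}z_{i-2j} \quad \text{if } |a|>T^2.
\]
In both cases, after multiplication by $\mu T^i$, the term containing $z_k$ has absolute value at most $|z_k|T^k$. If $v=p$ this gives $\mu\|w\| \leq \|z\|$. If $v=\infty$, note that $z$ and $w$ each have at most $m+3$ non-zero coefficients. The Cauchy-Schwarz inequality gives $\mu|w_i|T^i \leq \sqrt{m+3}\,\|z\|$, and hence $\mu\|w\| \leq (m+3)\|z\|$. Combining these bounds with \eqref{upper} proves the lemma.
\end{proof}

We also put $h_{0_E}=0$.

\section{The Riemann-Roch lattice} \label{lattice section}

Let $C$ be an everywhere locally soluble torsor under $E$, and let $D$ be a $\Q$-rational divisor of degree $n \geq 2$ on $C$. Let $V$ be the $n$-dimensional $\Q$-vector space $\LL(D)$. For non-zero $s \in V$ we write $Z_s$ for the effective divisor $\dv(s)+D$. If $P$ and $Q$ are points of $Z_s$, then $sf_{PQ} \in V \otimes \Qb$.

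The following proposition takes the place of a minimal model of $C$. As in the minimization theorems of \cite{CFS} and \cite{Rad}, local points are used to compare $C$ with a Weierstrass equation.

\begin{proposition} \label{lattice}
There are a lattice $\Lambda \subset V$, and a norm $\|\cdot\|_v$ on $V \otimes \Qb_v$ for each place $v$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $s \in V$ be non-zero, and let $P$ and $Q$ be points of $Z_s$. For each $v$ there is a constant $\kappa \in \Qb_v$ such that
\[
\|sf_{PQ}+\kappa s\|_v \leq \begin{cases} \|s\|_v & \text{if } v=p, \\ 90nH_E\,\|s\|_v & \text{if } v=\infty. \end{cases}
\]
\item For a prime $p$, the norm $\|\cdot\|_p$ is the maximum of the absolute values of the coordinates in any basis of $\Lambda$. The norm $\|\cdot\|_\infty$ is the Hermitian extension of a Euclidean norm on $V \otimes \R$.
\end{enumerate}
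\end{proposition}

\begin{proof}
Let $k$ be a subfield of $\Qb_v$ and let $R \in C(k)$. Use $R$ to identify $C$ with $E$ over $k$, so that $R=0_E$. The divisor $(n+1) \cdot 0_E-D$ has degree one, so its Riemann-Roch space contains a function $g \neq 0$ defined over $k$. We obtain an injective linear map, defined over $k$,
\[
\iota : V \otimes \Qb_v \longrightarrow \LL((n+1) \cdot 0_E), \qquad f \longmapsto gf.
\]
Put $\|f\|_v=\|\iota(f)\|$, using the norm of Section \ref{gauss section}. We show that (i) holds for every choice of $R$ and $g$, and that (ii) holds for suitable choices.

(i) The function $u=gs$ satisfies $\dv(u) \geq Z_s-(n+1) \cdot 0_E$, so it vanishes at each point of $Z_s$ other than $0_E$. Comparing residues, we have $h_P-h_Q=f_{PQ}+\kappa$ for some $\kappa \in \Qb_v$. Hence
\[
\iota(sf_{PQ}+\kappa s)=uh_P-uh_Q.
\]
Now apply Lemma \ref{gauss} with $m=n+1$, and the triangle inequality, which is ultrametric if $v=p$. For $v=\infty$ the resulting factor is $10(n+4)T=30(n+4)H_E \leq 90nH_E$.

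(ii) For $v=\infty$ we choose $R$ and $g$ over $\R$. Then $\iota$ is defined over $\R$, and the assertion is clear.

Call an $(n+1) \times n$ matrix over $\Qb_p$ \textit{primitive} if its entries are integral and one of its $n \times n$ minors is a unit. By Cramer's rule, such a matrix preserves the maximum norm. Choose one pair $R,g$ over $\Qb$, and one basis of $V$. With respect to this basis and the $e_i$, the matrix of $\iota$ has algebraic entries and rank $n$. It is therefore primitive for all $p$ outside a finite set $S$. For $p \notin S$ we use this pair to define $\|\cdot\|_p$, and we let $\Lambda_p$ be the $\Z_p$-span of the chosen basis.

For $p \in S$ we choose $R$ and $g$ over $\Q_p$, as we may by local solubility. Let $\Lambda_p \subset V \otimes \Q_p$ be the inverse image under $\iota$ of the $\Z_p$-span of $e_0,e_2,\ldots,e_{n+1}$. Then $\iota(\Lambda_p)$ is saturated in this span, so it is a direct summand. The matrix of $\iota$ in a basis of $\Lambda_p$ is therefore primitive.

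Thus for every $p$, the norm $\|\cdot\|_p$ is the maximum norm in one basis of $\Lambda_p$, and hence in all of them. We take for $\Lambda$ the lattice given by \S\ref{lattice facts}(a).
\end{proof}

\section{Bounding the capitulation discriminant} \label{bound section}

We keep the notation of Section \ref{lattice section}. Both theorems of the introduction follow from the next result.

\begin{theorem} \label{shortest}
Let $s$ be a shortest non-zero vector of $\Lambda$ for the norm $\|\cdot\|_\infty$. Let $P \in C(\Qb)$ be any point of $Z_s$, and let $d$ be the degree of its field of definition $F$. Then
\[
|\disc F| \leq (90n^3H_E)^{2d-2}.
\]
\end{theorem}

\begin{proof}
We may assume $d \geq 2$. Let $P=P_1,\ldots,P_d$ be the conjugates of $P$. Since $P_1+\ldots+P_d \leq Z_s$, the space
\[
V'=s \cdot \LL(P_1+\ldots+P_d)
\]
is a $d$-dimensional subspace of $V$ containing $s$. The vector $s$ is primitive in $\Lambda'=\Lambda \cap V'$, so $\Lambda'$ has a basis $s_1,\ldots,s_d$ with $s_1=s$. This extends to a basis of $\Lambda$, because $\Lambda'$ is saturated. Define $\phi_i(P_j,P_k) \in \Qb$ by
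\[
sf_{P_jP_k} \equiv \sum_{i=2}^d \phi_i(P_j,P_k)\,s_i \pmod{\Qb s}.
\]
These numbers do not change when a constant is added to $f_{P_jP_k}$. So by \eqref{cocycle},
\begin{equation} \label{phi}
\phi_i(P_j,P_k)-\phi_i(P_1,P_k)=\phi_i(P_j,P_1), \qquad \sigma(\phi_i(P_j,P_k))=\phi_i(\sigma P_j,\sigma P_k).
\end{equation}
For every prime $p$ we have $\|s\|_p=1$, and Proposition \ref{lattice} gives $|\phi_i(P_j,P_k)|_p \leq 1$. As the $\phi_i(P_j,P_k)$ are permuted by $\Gal(\Qb/\Q)$, they are algebraic integers.

Now put
\[
\alpha_1=1, \qquad \alpha_i=\sum_{k=1}^d \phi_i(P_1,P_k) \quad \text{for } 2 \leq i \leq d.
\]
By \eqref{phi} these are fixed by the stabilizer of $P_1$, so they are integers of $F$. Let $\sigma_j$ be the embedding of $F$ taking $P_1$ to $P_j$. Then \eqref{phi} also gives $\sigma_j(\alpha_i)-\alpha_i=d\,\phi_i(P_j,P_1)$ for $i \geq 2$. Subtracting the column $j=1$ from the others, we find
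\[
\det(\sigma_j(\alpha_i))_{1 \leq i,j \leq d}=d^{d-1}\delta, \qquad \text{where} \quad \delta=\det(\phi_i(P_j,P_1))_{2 \leq i,j \leq d}.
\]
The number $\delta$ is the determinant, in the basis $s_1,\ldots,s_d$, of the vectors
\begin{equation} \label{vectors}
s,\ sf_{P_2P_1},\ \ldots,\ sf_{P_dP_1}.
\end{equation}
They are linearly independent: for $j \geq 2$, the only one of $1,f_{P_2P_1},\ldots,f_{P_dP_1}$ with a pole at $P_j$ is $f_{P_jP_1}$. Hence $\delta \neq 0$, the $\alpha_i$ span a subgroup of finite index in the ring of integers of $F$, and
\begin{equation} \label{disc}
|\disc F| \leq d^{2d-2}|\delta|^2.
\end{equation}

It remains to bound $\delta$. Adding complex multiples of $s$ to the last $d-1$ vectors in \eqref{vectors} does not change their determinant. By Proposition \ref{lattice}(i), we may do this so that each of them has length at most $90nH_E\|s\|_\infty$. Let $\nu$ be the covolume of $\Lambda'$ in $V' \otimes \R$. We apply Hadamard's inequality, and then Minkowski's theorem, noting that $s$ is a shortest non-zero vector of $\Lambda'$:
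\[
|\delta|\,\nu \leq (90nH_E)^{d-1}\|s\|_\infty^d \leq (90nH_E)^{d-1}d^{d/2}\,\nu.
\]
With \eqref{disc} this gives $|\disc F| \leq d^{3d-2}(90nH_E)^{2d-2}$. Finally $d^{3d-2} \leq n^{4d-4}$, since $2 \leq d \leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main I}]
Let $D$ be a $\Q$-rational hyperplane section of the diagram, and let $s$ be as in Theorem \ref{shortest}. Suppose that the Galois orbits in $Z_s$ have sizes $d_i$ and multiplicities $m_i$, so that $\sum m_id_i=n$. Let $F_i$ be the field of definition of a point in the $i$th orbit. The \'etale algebra $K=\prod F_i^{m_i}$ has dimension $n$, and $C(K)=\prod C(F_i)^{m_i}$ is non-empty. Its maximal order $\mathcal{O}$ satisfies
\[
0<|\disc \mathcal{O}|=\prod_i|\disc F_i|^{m_i} \leq (90n^3H_E)^{2n-2\sum m_i}<c(n)H_E^{2n-2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main II}]
Let $m$ be the index of $C$. We claim that $C$ capitulates over a field $F$ of degree $m$ with
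\[
|\disc F| \leq (90m^3H_E)^{2m-2}.
\]
If $m=1$ we take $F=\Q$. Otherwise we apply Theorem \ref{shortest} to a divisor $D$ of degree $m$. By the minimality of $m$, the divisor $Z_s$ is a single Galois orbit of size $m$, and the claim follows. This proves the theorem when $m=n$.

In general $m$ divides $n$, by the theorem of Cassels, and we enlarge $F$. Suppose that $r=n/m>1$. Let $q_1,\ldots,q_m$ be the first $m$ primes congruent to $1$ modulo $r$, and let $M_i$ be the subfield of degree $r$ of the $q_i$th cyclotomic field. The $M_i$ are linearly disjoint over $\Q$. If every $F \cap M_i$ were larger than $\Q$, we would have $[F:\Q] \geq 2^m>m$. So $F \cap M=\Q$ for some $M=M_i$. As $M/\Q$ is Galois, $K=F \otimes M$ is a field of degree $n$, and $C(K) \neq \emptyset$. The tensor product of the rings of integers of $F$ and $M$ is an order in $K$, whence
\[
|\disc K| \leq |\disc F|^r\,|\disc M|^m \leq (90n^3H_E)^{2n-2r}\,|\disc M|^m.
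\]
The field $M$ belongs to a finite list that depends only on $n$, so this bound has the required form.
\end{proof}

\end{document}
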